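# Forcing step graphons: a subquadratic upper bound and a superlinear lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzesik, Král' and Pikhurko proved that every $q$-step graphon is forced by the densities of graphs with at most $4q^2-q$ vertices, and asked whether $o(q^2)$ vertices suffice. We show that $32q^{3/2}$ vertices suffice, for graphons and for real kernels. We also show that $\Omega(q\log^2q/\log\log q)$ vertices are sometimes necessary, so no linear bound holds.

## 1. Introduction

Graphs are finite and simple, and $\log=\log_2$. A *kernel* is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb R$, and a *graphon* is a kernel with values in $[0,1]$. Kernels that agree almost everywhere are identified. The density of a graph $H$ in $W$ is
$$t(H,W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\,dx .$$
Two kernels are *weakly isomorphic* if all their densities agree.

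A *$q$-step kernel* is constant on the products of the parts of a partition of $[0,1]$ into $q$ non-null sets, with $q$ minimal. It is described by a pair $(A,a)$, where $A$ is a symmetric $q\times q$ matrix with distinct rows and $a$ lists the measures of the parts. Its densities are
$$\sum_{\varphi:V(H)\to[q]}\ \prod_{v\in V(H)}a_{\varphi(v)}\prod_{uv\in E(H)}A_{\varphi(u)\varphi(v)}.\tag{1}$$

Let $f(q)$ be the least $n$ such that, for every $q$-step kernel $U$, any kernel agreeing with $U$ on all graphs with at most $n$ vertices is weakly isomorphic to $U$.

**Previous results.** Lovász and Sós [7] showed that $(10q)^q+q$ vertices suffice to force a $q$-step graphon. Lovász [6, Theorem 5.33] reduced this to $4(2q+3)^8$. To our knowledge, the best previous bounds are those of Grzesik, Král' and Pikhurko [4]:
$$\Omega(q)\le f(q)\le 4q^2-q\qquad(q\ge2).$$
They also proved that $2q+1$ vertices suffice when the parts have distinct degrees. They left open whether $o(q^2)$ vertices suffice in general, both for kernels and for graphons.

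**New results.** We answer this question and improve the order of both bounds.

**Theorem 1.** *For every $q\ge2$ we have $f(q)\le 32q^{3/2}$.*

**Theorem 2.** *For all large $q$ there are two $q$-step graphons that are not weakly isomorphic but have the same density of every graph with at most*
$$\Big(\frac18-o(1)\Big)\frac{q\log^2q}{\log\log q}$$
*vertices.*

Theorem 1 improves on $4q^2-q$ for every $q\ge65$. The exact order of $f(q)$ remains open.

The main ingredient of Theorem 1 is a statement about invariants. The *width* of a polynomial is its largest degree in a single variable. Permutations act on vectors by $(gz)_{g(i)}=z_i$. Let $\operatorname{Aut}(A)$ be the group of permutations $g$ with $A_{g(i)g(j)}=A_{ij}$ for all $i,j$.

**Theorem 3.** *Let $q\ge64$, let $A$ be a symmetric $q\times q$ matrix, and let $G=\operatorname{Aut}(A)$. Suppose that $a,b\in\mathbb R^q$ satisfy*
$$\sum_{g\in G}P(ga)=\sum_{g\in G}P(gb)\tag{2}$$
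*for every polynomial $P$ of width at most $7\sqrt q$. Then $b\in Ga$.*

This fails for general permutation groups, since the alternating group requires width $q-1$.

**Tools and credit.** We use two published results that rely on the classification of finite simple groups.

* **(M)** A primitive subgroup of $\operatorname{Sym}(k)$ not containing $\operatorname{Alt}(k)$ has order less than $50k^{\sqrt k}$ (Maróti [9, Corollary 1.1]).
* **(C)** A chain of subgroups of $\operatorname{Sym}(k)$ has at most $3k/2$ strict inclusions (Cameron, Solomon and Turull [3]).

We also use standard facts about $\operatorname{Alt}(k)$ for $k\ge7$. It is simple, and it is the only nontrivial proper normal subgroup of $\operatorname{Sym}(k)$. It has no proper subgroup of index less than $k$, and all its automorphisms are induced by $\operatorname{Sym}(k)$.

The idea of forcing groups of roots into distinct parts and then adding edges among them comes from [4]. Working down a forest of blocks, with large alternating actions treated separately, follows the isomorphism algorithms of Luks [8] and Babai [1]. The gadget in Section 5 is in the spirit of Cai, Fürer and Immerman [2]. In related work, Hordan, Derksen, Petrache and Dym [5] give a cubic bound on the total degree of invariants separating weighted graphs. Here we need bounds on the degree in each variable.

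## 2. From densities to polynomials

A *rooted density* is obtained from the integral defining $t(H,W)$ by leaving the variables of some vertices, the *roots*, unintegrated. An *expression of cost $n$* is a linear combination of rooted densities of graphs whose roots are pairwise nonadjacent and which have at most $n$ other vertices. The coefficients do not depend on $W$. A product of expressions is an expression, and the costs add. Integrating out a root adds one to the cost.

Fix a kernel $W$ and $k\ge2$. For $x\in[0,1]^k$ and $y\in[0,1]^{k-1}$, let $M_y(x)$ be the matrix with entries $\prod_{l\in S}W(x_i,y_l)$, indexed by $i\in[k]$ and $S\subseteq[k-1]$. Put
$$D_y(x,x')=\det\big(M_y(x)M_y(x')^{\mathsf T}\big)=\det\Big(\prod_{l=1}^{k-1}\big(1+W(x_i,y_l)W(x'_j,y_l)\big)\Big)_{i,j\in[k]} .$$
In each monomial of the expanded determinant, every factor $W(x_i,y_l)$ or $W(x'_j,y_l)$ occurs at most once. So the monomials correspond to simple graphs. Also $D_y(x,x)\ge0$.

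Call $x$ *separated* if the functions $W(x_i,\cdot)$ are pairwise distinct in $L^2$.

**Lemma 4.** *If $x$ is not separated, then $M_y(x)$ has rank less than $k$ for almost every $y$. If $x$ is separated, then $M_y(x)$ has rank $k$ for a set of $y$ of positive measure.*

*Proof.* In the first case two rows coincide for almost every $y$.

Suppose that $x$ is separated. Put $w_u=(W(x_i,u))_i\in\mathbb R^k$, and multiply vectors coordinatewise. Let $V_0$ be spanned by the all-ones vector $\mathbf 1$, and let $V_l=V_{l-1}+w_{y_l}V_{l-1}$. The column space of $M_y(x)$ is $V_{k-1}$.

Suppose that a subspace $V\ni\mathbf 1$ satisfies $w_uV\subseteq V$ for almost every $u$. Then the unital algebra $\{w:wV\subseteq V\}$ separates coordinates. Hence it is $\mathbb R^k$, and so $V=\mathbb R^k$.

Thus, whenever $V_{l-1}\ne\mathbb R^k$, the dimension increases for a set of $y_l$ of positive measure. Fubini's theorem completes the proof. ∎

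Define the following expression of cost $3k-2$:
$$T_k(x)=\int\Big(\int D_y(x,x')\,dy\Big)^2dx'.$$
The next lemma is a linear-size version of [6, Proposition 14.44].

**Lemma 5.** *We have $\int T_k(x)\,dx=0$ if and only if $W$ is a step kernel with at most $k-1$ parts. Consequently, a kernel that agrees with a $q$-step kernel, $q\ge 2$, on all graphs with at most $4q+2$ vertices is a $q$-step kernel.*

*Proof.* Let $\Phi(x)$ be the vector of $k\times k$ minors of $M_y(x)$, viewed as a vector-valued $L^2$ function of $y$. By the Cauchy–Binet formula,
$$\int D_y(x,x')\,dy=\langle\Phi(x),\Phi(x')\rangle .$$
So $\int T_k$ is the squared Hilbert–Schmidt norm of the positive semidefinite operator $\int\Phi(x)\otimes\Phi(x)\,dx$. This operator has trace $\int\|\Phi(x)\|^2dx$. By Lemma 4, it vanishes exactly when almost no $k$-tuple is separated.

The latter condition says that the distribution of $W(u,\cdot)\in L^2$, for uniform $u$, is supported on at most $k-1$ points. Since $W$ is symmetric, this means that $W$ has at most $k-1$ steps.

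For the last assertion take $k=q$ and $k=q+1$. ∎

For $\pi\in\operatorname{Sym}(q)$, write $A^\pi_{ij}=A_{\pi(i)\pi(j)}$ and $a^\pi_i=a_{\pi(i)}$.

**Proposition 6.** *Let $q\ge2$, let $R\ge2$ be even, and let $\ell\ge1$ be an integer. Suppose that two $q$-step kernels $(A,a)$ and $(B,b)$ agree on all graphs with at most $q(R+4\ell+1+\lceil\log q\rceil)$ vertices. Then*
$$\sum_{\pi\in\operatorname{Sym}(q)}P(A^\pi,a^\pi)=\sum_{\pi\in\operatorname{Sym}(q)}P(B^\pi,b^\pi)\tag{3}$$
*for every polynomial $P$ of degree at most $\binom R2$ in each $A_{ij}$, $i\le j$, and at most $\ell$ in each $a_i$.*

*Proof.* We evaluate all expressions in $(A,a)$. A $q$-tuple $x$ is separated exactly when there is a permutation $\pi$ such that each $x_i$ lies in part $\pi(i)$. We then call $x$ a *transversal of order $\pi$*. Permuting $x$ changes $D_y(x,x')$ only by a sign. By Lemmas 4 and 5, $T_q$ therefore equals a constant $\kappa>0$ on transversals and vanishes elsewhere.

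For $R$ disjoint $q$-tuples of roots, put
$$E(u^1,\dots,u^R)=\int\prod_{r=1}^{R/2}D_y(u^{2r-1},u^{2r})\,dy .$$
Since the tuples are disjoint, no multiple edges arise, and $E$ is an expression of cost $q-1$. It vanishes unless every $u^r$ is a transversal. If they are all transversals of the same order, it equals a constant $\lambda>0$ independent of that order, by Lemma 4.

Take roots $x^r_i$ for $r\in\mathbb Z/R\mathbb Z$ and $i\in[q]$. Let $\mathcal I$ consist of $[q]$ and $\lceil\log q\rceil$ further subsets that give the points of $[q]$ distinct membership patterns. For $I\in\mathcal I$, let $x^{r,I}$ have $i$-th entry $x^r_i$ if $i\in I$ and $x^{r+1}_i$ otherwise. For fixed $I$ these $R$ tuples are disjoint. Define
$$\Sigma=\prod_{I\in\mathcal I}E(x^{1,I},\dots,x^{R,I}).$$

Suppose that $\Sigma\ne0$. The factor with $I=[q]$ shows that each $x^r$ is a transversal, say of order $\pi_r$. The other factors give $\pi_r(I)=\pi_{r+1}(I)$ for all $I\in\mathcal I$, so $\pi_r=\pi_{r+1}$. Hence $\Sigma=\lambda^{|\mathcal I|}$ if all $x^r$ are transversals of a common order $\pi$, and $\Sigma=0$ otherwise.

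For $I\subseteq[q]$, obtain $\omega_I$ from $T_q(x^1)/|I|!$ by replacing the variables indexed by $I$ with new variables and integrating these out. Its cost is at most $4q$. If $x^1$ is a transversal of order $\pi$, then
$$\omega_I=\kappa\prod_{i\in I}a_{\pi(i)}.$$

It suffices to prove (3) for a monomial $P=\prod_{i\le j}A_{ij}^{m_{ij}}\prod_ia_i^{\alpha_i}$. Form the product
$$\Sigma\cdot\prod_{l=1}^{\ell}\omega_{\{i:\alpha_i\ge l\}}.$$
For each $i\le j$, add $m_{ij}$ distinct edges of the form $x_i^rx_j^{r'}$. This is possible because $m_{ij}\le\binom R2$. Now integrate out all roots. The result is a linear combination of densities of simple graphs within the stated vertex bound, and its value is
$$c(A,a)\sum_\pi P(A^\pi,a^\pi),\qquad\text{where } c(A,a)=\lambda^{|\mathcal I|}\kappa^\ell\prod_ia_i^R>0 .$$
The same computation applies to $(B,b)$. Taking $P=1$ gives $c(A,a)=c(B,b)$, and (3) follows. ∎

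## 3. Theorem 3 implies Theorem 1

A polynomial *selects* a nonempty subset $S'$ from a finite set $S$ if it is a nonzero constant on $S'$ and vanishes on $S\setminus S'$. Successive selections are combined by multiplying the polynomials.

**Lemma 7.** *Let $S\subset\mathbb R^d$ be a nonempty set of rearrangements of one vector.*

*(a) Every point of $S$ is selected by a polynomial of width at most $d-1$.*

*(b) For every integer $s\ge2$, some point of $S$ is selected by a polynomial of width at most $s-1+\log_s|S|$.*

*Proof.* Part (a) is Lagrange interpolation in each coordinate.

For (b), we fix the coordinates one at a time, shrinking the set as we go. If $z_i$ takes at most $s$ values on the current set, select one of them by a polynomial in $z_i$ of degree at most $s-1$.

Otherwise, let $c$ be the least frequent value of $z_i$ on the current set, and let $\nu$ be the multiplicity of $c$ in the common multiset of entries. Consider the elementary symmetric polynomial of degree $d-\nu$ in the differences $z_j-c$, $j\ne i$. It has width one.

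* If $z_i\ne c$, only $d-\nu-1$ of these differences are nonzero, so the polynomial vanishes.
* If $z_i=c$, it equals the product of all the nonzero differences, which is the same for all points of $S$.

So it selects the points with $z_i=c$. Each step of this second kind divides the size of the set by more than $s$. Hence there are at most $\log_s|S|$ such steps. ∎

*Proof of Theorem 1.* For $q<64$ the theorem follows from [4], since $4q^2\le32q^{3/2}$.

Let $q\ge64$, and let $W$ agree with a $q$-step kernel $(A,a)$ on all graphs with at most $32q^{3/2}$ vertices. By Lemma 5, $W$ is a $q$-step kernel $(B,b)$. Let $R$ be the least even integer with $R\ge2\sqrt q+1$, and let $\ell=\lfloor7\sqrt q\rfloor$. Then $\binom R2\ge2q$ and
$$R+4\ell+1+\lceil\log q\rceil\le30\sqrt q+5+\log q\le32\sqrt q .$$
So (3) holds.

Let $S$ consist of all the matrices $A^\pi$ and $B^\pi$, viewed as vectors indexed by the pairs $i\le j$. Applying (3) to the elementary symmetric polynomials in these coordinates shows that $S$ consists of rearrangements of one vector. Since $|S|\le2\,q!\le q^q$, Lemma 7(b) with $s=q$ gives a polynomial $P_0$ of width at most $2q-1$ that selects a single matrix.

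By (3) applied to $P_0$, this matrix is a relabelling of both $A$ and $B$. After relabelling the parts, we may assume that it equals both $A$ and $B$.

Now apply (3) to $P_0(A)P(a)$, where $P$ has width at most $\ell$. Only the permutations in $\operatorname{Aut}(A)$ contribute, so we obtain (2). By Theorem 3, $(A,a)$ and $(B,b)$ differ by a relabelling of the parts. In particular they are weakly isomorphic. ∎

## 4. Proof of Theorem 3

Put
$$K=\lceil3\sqrt q\,\rceil,\qquad \mu=q/K .$$
Then $K\ge24$, $1<\mu\le K/9$ and $2K+\mu\le7\sqrt q$. Moreover,
$$K!\ge(K/e)^K\ge q^{3\sqrt q/2}\ge50q^{\sqrt q},\qquad 2q\,K!\le K^2\cdot K^{K-2}=K^K.\tag{4}$$

We write $A(x,y)$ for $A_{xy}$. The setwise and pointwise stabilizers of a set $X$ are denoted by $G_X$ and $G_{(X)}$. A permutation is *supported on* $X$ if it fixes every point outside $X$.

In each orbit of $G$, choose a maximal chain of $G$-invariant partitions. The blocks are the *nodes* of a forest whose roots are the orbits and whose leaves are the points. An internal node $v$ has $k_v\ge2$ children. By maximality, $G_v$ induces a primitive group $L_v$ on them. The product of the numbers $k_v$ along a root-to-leaf path is at most $q$.

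Call $v$ *large* if $|L_v|>K!$. In that case $k_v>K$, and $L_v\supseteq\operatorname{Alt}(k_v)$ by (M) and (4). A child of a large node has fewer than $\mu$ points, so the large nodes are pairwise disjoint. Their union $Z$, possibly empty, is a union of orbits.

Outside $Z$ we can afford to select all coordinates. On $Z$ we cannot, and there we use the fact that $G$ is the full automorphism group of a matrix.

### 4.1. The structure of $Z$

Given a $G$-invariant partition of $Z$ into sets called *fibres*, a *swap* is an involution in $G$ that exchanges two fibres and fixes all other points. Two fibres are *equivalent* if they are equal or are exchanged by a swap. Conjugating one swap by another shows that this is an equivalence relation.

**Lemma 8.** *There is a $G$-invariant partition of $Z$ into fibres such that every equivalence class contains more than $K$ fibres. In particular, each fibre has fewer than $\mu$ points.*

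*Proof.* **Step 1: a normal subgroup.** Let $\Delta$ consist of the elements of $G$ that fix every node not strictly below a large node and permute the children of each large node evenly. Then $\Delta$ is normal in $G$ and is supported on $Z$. We claim that, for each large $v$, the action $\phi_v:\Delta\to\operatorname{Alt}(k_v)$ is onto.

List the internal nodes that are neither large nor below a large node as $u_1,\dots,u_p$, with parents before children. Let $G^0=G$, and let $G^i$ consist of the elements of $G^{i-1}$ that fix every child of $u_i$. Since $G^{i-1}$ fixes $u_i$, the subgroup $G^i$ is normal in $G^{i-1}$ and has index at most $K!$.

Let $J_i$ be the group induced by $G^i\cap G_v$ on the children of $v$. Then $J_0=L_v$, and $J_i$ is normal in $J_{i-1}$ with index at most $K!<k_v!/2$. By induction, every $J_i$ contains $\operatorname{Alt}(k_v)$. The group $G^p$ fixes all large nodes, and its commutator subgroup lies in $\Delta$. This proves the claim.

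**Step 2: the fibres.** Call large nodes $v,w$ *linked* if $\ker\phi_v=\ker\phi_w$. Then $k_v=k_w$, and the two actions differ by an automorphism of the alternating group. So each child of $v$ has the same stabilizer in $\Delta$ as exactly one child of $w$.

Define a fibre to be the union of corresponding children over one class of linked nodes. The resulting partition is $G$-invariant because $\Delta$ is normal.

Fix a class of linked nodes. It gives $k>K$ fibres $F_1,\dots,F_k$, and the action $\phi:\Delta\to\operatorname{Alt}(k)$ on them is onto. These fibres have a common size, which is less than $\mu$. Their numbering is arbitrary, so it suffices to find a swap of $F_1$ and $F_2$.

**Step 3: localization.** For $I\subseteq[k]$, let $\Delta^I$ consist of the elements of $\Delta$ supported on $\bigcup_{i\in I}F_i$. We claim that
$$\phi(\Delta^I)=\operatorname{Alt}(I)\quad\text{whenever }|I|\ge k-2.\tag{5}$$

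Let $w$ be a large node outside the fixed class. Then $\ker\phi_w$ and $\ker\phi$ are distinct maximal normal subgroups of $\Delta$, so $\phi(\ker\phi_w)=\operatorname{Alt}(k)$. If two normal subgroups map onto $\operatorname{Alt}(k)$, so does their intersection, because it contains their commutator. Hence the subgroup of $\Delta$ on which all these $\phi_w$ are trivial maps onto $\operatorname{Alt}(k)$.

Let $M$ be the preimage of $\operatorname{Alt}(I)$ in this subgroup. Every $M$-orbit outside $\bigcup_{i\in I}F_i$ has size less than $\mu<|I|$. Stabilize the points of these orbits one at a time. Each step passes to a subgroup of index less than $|I|$, so the image remains $\operatorname{Alt}(I)$. This proves (5).

**Step 4: the swap.** Suppose that $g\in\Delta^{[k-1]}$ and $gF_i=F_j$ with $i\ne j$. We claim that
$$A(gx,y)=A(x,y)\quad\text{for }x\in F_i,\ y\notin F_i\cup F_j.\tag{6}$$
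This is clear if $gy=y$. Otherwise $y\in F_l$ for some $l\notin\{i,j,k\}$. By (5), there is $h\in\Delta^{[k]\setminus\{i,j\}}$ with $hy\in F_k$. Since $h$ fixes $x$ and $gx$, and $g$ fixes $hy$,
$$A(gx,y)=A(gx,hy)=A(x,hy)=A(x,y).$$

Now choose $g\in\Delta^{[k-1]}$ inducing the cycle $(1\,2\,3)$. Let $s$ equal $g$ on $F_1$, $g^{-1}$ on $F_2$, and the identity elsewhere. The involution $s$ preserves the entries of $A$ within $F_1$ and within $F_2$. By (6), it preserves the entries with an index outside $F_1\cup F_2$. Finally, for $x,x'\in F_1$, applying (6) to $g^2$ gives
$$A(x,gx')=A(g^2x,gx')=A(gx,x').$$
So $s\in\operatorname{Aut}(A)=G$, and $s$ is the required swap. ∎

Let $N$ be the group generated by all swaps and all elements of $G$ supported on a single fibre. Put $N^+=NG_{(Z)}$. Both groups are normal in $G$.

**Lemma 9.**

*(a) A permutation supported on $Z$ that agrees on each fibre with some element of $N$ belongs to $N$.*

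*(b) Every chain of subgroups of $G$ containing $N^+$ has at most $3\mu/2$ strict inclusions.*

*Proof.* If a permutation $h$ preserves a fibre $F$, let $h_F$ equal $h$ on $F$ and the identity elsewhere. We first prove the following.

> (∗) If $F\ne F'$ are equivalent, and $h\in G$ is supported on $F\cup F'$ and preserves both, then $h_F\in G$.

We need $A(hx,y)=A(x,y)$ for $x\in F$ and $y\notin F$. This is clear if $y\notin F'$. If $y\in F'$, take a swap $s'$ of $F'$ with a third fibre. Then
$$A(hx,y)=A(hx,s'y)=A(x,s'y)=A(x,y).$$

(a) Consider a class of $k$ equivalent fibres. Fix one fibre $F_0$, and identify each of the others with $F_0$ by a chosen swap. The union of the class becomes $F_0\times[k]$, and the chosen swaps generate $\operatorname{Sym}(k)$ acting on the second coordinate.

Let $N_0$ be the group of elements of $G$ supported on $F_0$. Together with the chosen swaps, it generates the full wreath product $N_0\wr\operatorname{Sym}(k)$. This wreath product contains every element of $G$ supported on one fibre of the class. It also contains every swap within the class, because such a swap differs from a standard transposition by an element covered by (∗).

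So $N$ is the direct product of these wreath products over all classes, and (a) follows.

(b) Let $Y$ be the union of one fibre from each class. Then $|Y|\le\mu$. Since $G$ permutes the classes and $N$ permutes the fibres within each class arbitrarily, $G=NG_Y$.

We show that $G_{(Y)}\le N^+$. Let $g\in G_{(Y)}$. After multiplying by swaps that avoid $Y$, we may assume that $g$ preserves every fibre. Let $F\not\subseteq Y$ be a fibre, and let $s$ swap it with the equivalent fibre $F_0\subseteq Y$. The element $gsg^{-1}s$ is supported on $F\cup F_0$ and agrees with $g$ on $F$. By (∗), $g_F\in N$. The product of all these $g_F$ agrees with $g$ on $Z$, so $g\in N^+$.

Thus $G/N^+$ is a quotient of $G_Y/G_{(Y)}\le\operatorname{Sym}(Y)$, and (C) applies. ∎

The *type* of a fibre $F$ under $z\in\mathbb R^q$ is the multiset $\{z_i:i\in F\}$. For a multiset $\tau$, obtain $z[\tau]$ from $z$ by keeping the coordinates in fibres of type $\tau$ and replacing all other coordinates by a symbol $\star$. Note that $(gz)[\tau]=g(z[\tau])$ for $g\in G$.

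The next lemma shows that only a few types need to be examined.

**Lemma 10.** *For any $a,b\in\mathbb R^q$ there is a set $\mathcal T$ of at most $3\mu/2+1$ types with the following property. If some $g\in G$ satisfies $ga=b$ outside $Z$ and $(ga)[\tau]=b[\tau]$ for all $\tau\in\mathcal T$, then $b\in Ga$.*

*Proof.* Put $C_\tau=\{g\in G:g(a[\tau])\in N(b[\tau])\}$. Since $N$ is normal, $G$ acts on the $N$-orbits of vectors. So $C_\tau$ is either empty or a left coset of the stabilizer of $N(a[\tau])$. This stabilizer contains $N^+$.

Starting from $G$, intersect with sets $C_\tau$ for as long as the intersection can be made strictly smaller. Each nonempty intersection is a coset of a subgroup containing $N^+$. By Lemma 9(b), the process stops after at most $3\mu/2+1$ steps. Let $\mathcal T$ be the set of types used.

An element $g$ as in the statement lies in $C_\tau$ for all $\tau\in\mathcal T$, and hence for every $\tau$. Choose $n_\tau\in N$ taking $(ga)[\tau]$ to $b[\tau]$. Let $n$ agree with $n_\tau$ on the fibres of type $\tau$ under $ga$, for each $\tau$, and let it fix all points outside $Z$. Then $n$ is a permutation and $nga=b$. By Lemma 9(a), $n\in N$. ∎

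### 4.2. The selecting polynomial

Assume (2), let $S=Ga\cup Gb$, and take $\mathcal T$ from Lemma 10. By (2), every $G$-invariant polynomial of width one is constant on $S$. We shall select a subset of $S$ on which the coordinates outside $Z$ and the vectors $z[\tau]$, $\tau\in\mathcal T$, are constant.

**Coordinates outside $Z$.** For nodes outside $Z$, define polynomials from the leaves upwards by
$$p_{\{i\}}(z)=z_i,\qquad p_v(z)=\prod_{w\text{ child of }v}\big(t_v-p_w(z)\big).$$
The real number $t_v$ depends only on the $G$-orbit of $v$. We choose it so that, for $z\in S$, the value $p_v(z)$ determines the multiset of the values $p_w(z)$ at the children. This is possible because finitely many distinct polynomials take distinct values at all but finitely many points.

Each $p_v$ is multilinear in the variables of $v$, and $p_{gv}(gz)=p_v(z)$. In particular, if $v$ is a root, then $p_v$ is constant on $S$.

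Process the internal nodes outside $Z$, with parents before children, shrinking the current subset of $S$ at each step. When we reach $v$, the polynomial $p_v$ is constant on the current set. So the vectors $(p_w(z))_w$, indexed by the children of $v$, are rearrangements of one vector.

The elements of $G$ have at most $q|L_v|$ different restrictions to the set of children of $v$. Since $v$ is not large, (4) shows that there are at most $2q\,K!\le K^K$ such vectors. By Lemma 7, one of them is selected by a polynomial of width at most $k_v-1$ if $k_v\le K$, and at most $2K$ if $k_v>K$.

Substitute the $p_w$ into this polynomial. They are multilinear in disjoint sets of variables, so the width bound is preserved, and only variables of $v$ occur. After this selection, $p_w$ is constant for each child $w$. At the end of the process, all coordinates outside $Z$ are constant.

The degree of a variable in the product of these selectors is at most the sum of the widths along its root-to-leaf path. There are two cases.

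* If some $k_v$ on the path exceeds $K$, the others have product less than $\mu$. The sum is then at most $2K+\mu$.
* Otherwise, use $k-1\le(K-1)\log_Kk$ for $1\le k\le K$. The sum is then at most $K\log_Kq\le2K$.

**Coordinates in $Z$.** Put $r_F(z)=\prod_{i\in F}(t-z_i)$. Choose $t$ so that different types occurring in $S$ give different values. The elementary symmetric polynomials in the $r_F$ are $G$-invariant and have width one. Hence each type occurs equally often under all $z\in S$.

Fix a point $z^0$ in the current set. Let $\tau\in\mathcal T$ be a type that occurs, and let $\rho$ be the corresponding value of $r_F$. The polynomial
$$\prod_{F:\ r_F(z^0)\ne\rho}\big(r_F(z)-\rho\big)$$
has width one. It selects the points $z$ that have the same fibres of type $\tau$ as $z^0$. Make this selection for each such $\tau$.

Then, on each fibre whose type lies in $\mathcal T$, use Lemma 7(a) to select the restriction of $z^0$. These steps involve only variables in $Z$, and their total width is at most $|\mathcal T|+\mu-1\le5\mu/2$.

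**Conclusion.** The product of all the selectors has width at most $2K+\mu\le7\sqrt q$. By (2), the set it selects meets both $Ga$ and $Gb$, say in $g_1a$ and $g_2b$. Then $g=g_2^{-1}g_1$ satisfies the hypothesis of Lemma 10, so $b\in Ga$. This proves Theorem 3, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

We construct two step graphons with the same matrix. Their part sizes differ by a permutation of a tree whose parity cannot be detected in low degree.

Fix integers $k\ge3$, $h\ge1$ and $m\ge2$. Consider the rooted tree whose non-leaf nodes have levels $0,\dots,h$, with the root at level $h$. A node of level $j\ge1$ has $k$ children of level $j-1$, and a node of level $0$ has $m$ leaves as children. Put $n_j=mk^j$ and $n=n_h$. Order the set $\operatorname{ch}(v)$ of children of each node $v$.

Let $\Gamma$ be the automorphism group of the unordered rooted tree, acting on its $n$ leaves. For a set $S$ of siblings, let $\operatorname{sgn}(g|S)$ be $(-1)^r$, where $r$ is the number of pairs in $S$ whose order $g$ reverses. Then
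$$\chi(g)=\prod_{v\text{ of level}\ge1}\operatorname{sgn}(g|\operatorname{ch}(v))$$
is a homomorphism from $\Gamma$ onto $\{\pm1\}$.

**Lemma 11.** *There is $z\in(-1,1)^n$ with distinct coordinates such that $\sum_{g\in\Gamma}\chi(g)P(gz)=0$ for every polynomial $P$ of total degree less than $nh(k-1)/2$.*

*Proof.* Let $\psi_d$ be the Chebyshev polynomial defined by $\psi_d(\cos\theta)=\cos d\theta$. For $s\in(-1,1)$, the equation $\psi_d(x)=s$ has $d$ distinct roots in $(-1,1)$. Their first $d-1$ elementary symmetric functions do not depend on $s$, and the last is affine in $s$. Hence:

> (∗∗) A symmetric polynomial of degree at most $e$ in these roots is a polynomial in $s$ of degree at most $e/d$.

Let $z_0(s)$ list the roots of $\psi_m(x)=s$. Define
$$z_{j+1}(s)=\big(z_j(s_1),\dots,z_j(s_k)\big),$$
where $s_1<\dots<s_k$ are the roots of $\psi_k(x)=s$. Since $\psi_{kd}=\psi_k\circ\psi_d$, the vector $z_j(s)$ lists the $n_j$ distinct roots of $\psi_{n_j}(x)=s$.

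Let $\Lambda_j(P;s)=\sum_g\chi(g)P(gz_j(s))$, with the group and the character of the tree whose root has level $j$. We show by induction that
$$\Lambda_j(P;s)=w_j(s)\,p(s),\qquad\deg p\le\frac{\deg P}{n_j}-\frac{j(k-1)}2,\tag{7}$$
where $p$ is a polynomial and the function $w_j$ does not depend on $P$. A negative bound means that $p=0$.

For $j=0$ the character is trivial, and (7) is (∗∗).

For the inductive step, it suffices to consider a monomial $P=P_1\cdots P_k$, where $P_i$ uses the variables of the $i$-th subtree. Let $p_i$ be the polynomial given by (7) for $P_i$. Then
$$\Lambda_{j+1}(P;s)=\det\big(\Lambda_j(P_i;s_l)\big)_{i,l}=\Big(\prod_lw_j(s_l)\Big)\det\big(p_i(s_l)\big)_{i,l}.$$
The last determinant is an alternating polynomial in $s_1,\dots,s_k$. So it is the product of $\prod_{i<l}(s_l-s_i)$ and a symmetric polynomial of degree at most
$$\frac{\deg P}{n_j}-(j+1)\binom k2 .$$
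Put $w_{j+1}(s)=\prod_lw_j(s_l)\prod_{i<l}(s_l-s_i)$. Applying (∗∗) with $d=k$ gives (7) for $j+1$.

The vector $z=z_h(0)$ has the required properties. ∎

**Lemma 12.** *For every $q\ge n+4\cdot2^kk^h$ there is a symmetric matrix $A\in[0,1]^{q\times q}$ with distinct rows, whose index set contains the leaves, such that $\operatorname{Aut}(A)$ preserves the set of leaves and induces exactly $\ker\chi$ on it.*

*Proof.* A *bundle* is either the singleton of the root, or a nonempty set of at most $k-1$ non-leaf nodes with a common parent. The index set consists of:

* the leaves;
* two *signed points* $[S,+1]$ and $[S,-1]$ for each bundle $S$;
* a *gate* $(S,w,\varepsilon,\delta)$ for each non-root bundle $S$, each sibling $w\notin S$ of its members, and all signs $\varepsilon,\delta$;
* padding points, which bring the total to $q$.

The number of signed points and gates is at most $(2k+2)2^kk^h/(k-1)\le4\cdot2^kk^h$.

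For $v$ of level at least $1$, we use $[\operatorname{ch}(v),\varepsilon]$ as another name for $[\{v\},\varepsilon]$. Put $\sigma(S,w)=(-1)^{|\{u\in S:\,u>w\}|}$.

The off-diagonal entries of $A$ are zero except for the following four kinds of pairs, which receive four distinct values in $(0,1/2)$:

1. a gate $(S,w,\varepsilon,\delta)$ and $[S,\varepsilon]$;
2. that gate and $[\{w\},\delta]$;
3. that gate and $[S\cup\{w\},\,\varepsilon\delta\sigma(S,w)]$;
4. a signed point $[S,\varepsilon]$ and a leaf below a member of $S$.

The diagonal entries lie in $(1/2,1)$ and serve as colours. The leaves share one colour, the gates share another, and each padding point has its own. The colour of a signed point records the size and level of its bundle. It also records the sign exactly when the bundle consists of the root or of a single node of level $0$. The rows of $A$ are distinct because only the diagonal entries exceed $1/2$.

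Distinct bundles have distinct sets of leaves below them. So the colours and the pairs of kind 4 force any automorphism to act on the leaves as some $g\in\Gamma$, and on the signed points as
$$[S,\varepsilon]\mapsto[gS,\theta(S)\varepsilon]$$
for some signs $\theta(S)$. By our naming convention, $\theta(\operatorname{ch}(v))=\theta(\{v\})$.

The pairs of kinds 1 and 2 force the gate $(S,w,\varepsilon,\delta)$ to map to $(gS,gw,\theta(S)\varepsilon,\theta(\{w\})\delta)$. A map of this form preserves the pairs of kinds 1, 2 and 4. It preserves those of kind 3 if and only if
$$\theta(S\cup\{w\})=\theta(S)\,\theta(\{w\})\,\sigma(S,w)\,\sigma(gS,gw)$$
for all gates. Counting inversions gives
$$\sigma(S,w)\sigma(gS,gw)=\operatorname{sgn}(g|S\cup\{w\})\operatorname{sgn}(g|S).$$
So the gate conditions are equivalent to
$$\theta(S)=\operatorname{sgn}(g|S)\prod_{w\in S}\theta(\{w\})\tag{8}$$
for all nonempty sets $S$ of non-leaf siblings, including the full sets $\operatorname{ch}(v)$.

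The colours require $\theta(\{v\})=1$ for every $v$ of level $0$. With these initial values, (8) has a unique solution for each $g\in\Gamma$, and its value at the root is $\chi(g)$. The only remaining requirement comes from the colours at the root, and it is that this value equals $1$. Hence $g$ extends to an automorphism if and only if $\chi(g)=1$. ∎

*Proof of Theorem 2.* For large $q$, set
$$k=\lfloor\tfrac12\log q\rfloor,\qquad h=\lfloor\log_k\sqrt q\rfloor-1,\qquad m=\lfloor q/k^h\rfloor-4\cdot2^k .$$
Then $2^kk^h\le q/k$, so $n=(1-o(1))q$. Also $n+4\cdot2^kk^h\le q$, and
$$\frac{nh(k-1)}2=\Big(\frac18+o(1)\Big)\frac{q\log^2q}{\log\log q}.$$

Take $z$ from Lemma 11 and $A$ from Lemma 12. For a rearrangement $y$ of $z$, let $U_y$ be the $q$-step graphon with matrix $A$ in which leaf $i$ has measure $c(2+y_i)$ and every other part has measure $c$. The normalizing constant $c>0$ does not depend on the rearrangement. Fix $g_0\in\Gamma$ with $\chi(g_0)=-1$.

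By (1), $t(H,U_y)=P_H(y)$ for a polynomial $P_H$ of degree at most $|V(H)|$. By Lemma 12, $P_H$ is invariant under $\ker\chi$. If $|V(H)|<nh(k-1)/2$, then Lemma 11 gives
$$0=\sum_{g\in\Gamma}\chi(g)P_H(gz)=|\ker\chi|\,\big(t(H,U_z)-t(H,U_{g_0z})\big).$$

It remains to show that $U_z$ and $U_{g_0z}$ are not weakly isomorphic. If they were, the proof of Theorem 1 would show that they differ by a relabelling of the parts. This relabelling is an automorphism of $A$, so $gz=g_0z$ for some $g\in\ker\chi$. The coordinates of $z$ are distinct, so $g=g_0$. This contradicts $\chi(g_0)=-1$. ∎

## References

[1] L. Babai, Graph isomorphism in quasipolynomial time, *Proc. 48th ACM STOC* (2016), 684–697.

[2] J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.

[3] P. J. Cameron, R. Solomon and A. Turull, Chains of subgroups in symmetric groups, *J. Algebra* 127 (1989), 340–352.

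[4] A. Grzesik, D. Král' and O. Pikhurko, Forcing generalised quasirandom graphs efficiently, *Combin. Probab. Comput.* 33 (2024), 16–31; arXiv:2303.04041.

[5] S. Hordan, H. Derksen, M. Petrache and N. Dym, Degree bounds for separating polynomial and neural invariants for point clouds, arXiv:2610.26612 (2026).

[6] L. Lovász, *Large Networks and Graph Limits*, AMS Colloquium Publications 60, 2012.

[7] L. Lovász and V. T. Sós, Generalized quasirandom graphs, *J. Combin. Theory Ser. B* 98 (2008), 146–163.

[8] E. M. Luks, Isomorphism of graphs of bounded valence can be tested in polynomial time, *J. Comput. System Sci.* 25 (1982), 42–65.

[9] A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002), 631–640.
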